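\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\gt}{\widetilde g}

\begin{document}

\title{The genus of complete uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus of a hypergraph is the genus of its incidence graph. Jing and Mohar computed the orientable and non-orientable genus of the complete $3$-uniform hypergraph $K_n^3$ for even $n$, and the odd case remained open. We settle it for every odd $n$. Euler's formula shows that the long faces of a best embedding should form a Steiner triple system, or nearly so, and we build embeddings around such a system. We also determine both genera of $K_n^k$ for all $4\le k\le n-2$, once $n$ exceeds an absolute constant. The genus of $K_n^k$ is therefore known for all but finitely many pairs $(n,k)$.
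\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Map Colour Theorem of Ringel and Youngs gives the genus of the complete graph. This article treats the same question for the complete $k$-uniform hypergraph $K_n^k$. We write $g$ for the orientable genus and $\gt$ for the non-orientable genus; definitions follow in Section~\ref{ss:notions}. Our central result is this.

\begin{main}
For every odd $n\ge5$,
\[
g(K_n^3)=\left\lceil\frac{(n-3)(n^2+n-8)}{24}\right\rceil,\qquad
\gt(K_n^3)=\left\lceil\frac{(n-3)(n^2+n-8)}{12}\right\rceil .
\]
Moreover, there is a constant $n_0$ such that for all $n\ge n_0$ and all $4\le k\le n-2$,
\[
g(K_n^k)=\left\lceil\frac{k-2}{4}\binom nk-\frac{n-2}{2}\right\rceil,\qquad
\gt(K_n^k)=\left\lceil\frac{k-2}{2}\binom nk\right\rceil-n+2 .
\]
\end{main}

The lower bounds come from counting faces, and the work lies in attaining them. We use the strategy of Connery-Grigg, Lalonde and Payette \cite{CLP}, who studied a different question: how large the valence of an embedded graph can be when one face visits every edge. In their extremal case, Euler's formula forces the other faces to form a Steiner triple system. They prescribe this system first and glue polygons with labelled corners accordingly. What remains to be proved is that the corners with a given label close up into a \emph{single} vertex. Connected sums then produce further examples.

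For $K_n^3$ with $n$ odd, Euler's formula again calls for a triple system. For every $k$ we prescribe the faces first, and at first allow a point to appear as several vertices. We then merge these vertices by connected sums that change no face length.

\subsection{Preliminary notions}\label{ss:notions}

A \emph{$k$-graph} $H$ consists of $n$ \emph{points} and a family of $B$ distinct $k$-sets of points, called \emph{blocks}. Throughout, $k\ge3$. In $K_n^k$ every $k$-set is a block. The \emph{codegree} of a $(k-1)$-set is the number of blocks containing it. The \emph{Levi graph} $L(H)$ is the bipartite incidence graph of points and blocks, and $g(H)$ and $\gt(H)$ are its orientable and non-orientable genus.

Give each block a cyclic order, so that it becomes a directed cycle with $k$ \emph{arcs}. Arcs of different blocks are regarded as distinct. Two arcs are \emph{parallel} if they have the same tail and the same head. Let $\beta(e)$ be the arc that follows $e$ in its block.

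\begin{defn}
A \emph{scheme} on $H$ consists of such cyclic orders and a permutation $\omega$ of the arcs such that $\omega(e)$ starts where $e$ ends. The cycles of $\omega$ are the \emph{walks}, and $F$ denotes their number. A walk of length $2$ is a \emph{digon}.
\end{defn}

Take a black polygon for each block and a white polygon for each walk, and glue them along the arcs. The result is a closed oriented surface, possibly disconnected, whose vertices are labelled by points. The vertices labelled $x$ are the \emph{sheets} at $x$. They correspond to the cycles of $\omega\beta^{-1}$ on the arcs leaving $x$, and also to the cycles of $\beta^{-1}\omega$ on the arcs entering $x$. An arc \emph{belongs} to the sheet at each of its two ends.

Suppose that $L(H)$ is connected and that every point has exactly one sheet. Joining the centre of each black polygon to its corners then embeds $L(H)$ in a connected surface of Euler genus
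\begin{equation}\label{eq:c}
c=2-n+(k-1)B-F .
\end{equation}

Two constructions of schemes will recur. First, take a map on an oriented surface, with vertices labelled by points so that its faces are $k$-gons carrying distinct blocks. Thickening each edge to a digon gives a scheme whose sheets are the vertices of the map. Second, schemes on disjoint families of blocks have a union, whose sheets are those of its parts.

\subsection{Main results}

We begin with triples, where the answer is complete.

\begin{thm}\label{thm:three}
Let $n\ge5$ be odd and put $c=\lceil(n-3)(n^2+n-8)/12\rceil$. Then $\gt(K_n^3)=c$ and $g(K_n^3)=\lceil c/2\rceil$.
\end{thm}

For $n=5,7,9,11$ the orientable genus is $2,8,21,42$ and the non-orientable genus is $4,16,41,83$. For even $n\ge6$, Jing and Mohar \cite{JM} proved that $\gt=2g=(n-2)(n+3)(n-4)/12$. Before rounding, the odd formula exceeds this polynomial by $n(n-1)/12$.

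No such correction appears when $k\ge4$. Call a $k$-graph \emph{tight} if
\[
\gt(H)=2-n+\lceil(k-2)B/2\rceil\qquad\text{and}\qquad g(H)=\lceil\gt(H)/2\rceil .
\]

\begin{thm}\label{thm:dense}
For every $k\ge4$ there are $\varepsilon>0$ and $n_1$ such that every $k$-graph on $n\ge n_1$ points with all codegrees at least $(1-\varepsilon)n$ is tight.
\end{thm}

\begin{thm}\label{thm:all}
There is an absolute constant $n_0$ such that $K_n^k$ is tight whenever $n\ge n_0$ and $4\le k\le n-2$.
\end{thm}

Theorems~\ref{thm:three} and~\ref{thm:all} together form the Theorem stated above.

\subsection{Some related problems}

\subsubsection{First problem: small orders} We do not compute $n_0$, and we leave open the finitely many pairs with $4\le k\le n-2$ and $n<n_0$. Is $K_n^k$ tight for all of them?

\subsubsection{Second problem: other $3$-graphs} In any $3$-graph, the pairs of odd codegree must be covered by long faces. For dense $3$-graphs, is this the only correction to the Euler bound?

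\subsection{Relation to the literature}

Embeddings of hypergraphs through their Levi graphs go back to Walsh \cite{W}, and the genus problem was taken up by Jungerman, Stahl and White \cite{JSW}. The closest earlier result is that of Jing and Mohar \cite{JM} for $k=3$ and even $n$. The case $k=2$ is the Map Colour Theorem \cite{R}. For $k=n-1$ the Levi graph is $K_{n,n}$ minus a perfect matching. Its orientable genus was found by Mohar, Parsons and Pisanski \cite{MPP}, and its non-orientable genus by Lv \cite{Lv} and by Singh and Sun \cite{SS}. We know of no earlier exact result for an infinite family of complete hypergraphs with $4\le k\le n-2$.

Embeddings made of a Steiner triple system and one further face were studied before \cite{CLP} by Grannell, Griggs and \v Sir\'a\v n \cite{GGS}. Our connected sum is a small relative of Bouchet's diamond sum \cite{B}. Lemma~\ref{lem:even} is the orientable theorem of \cite{JM}; we include a short proof which, like theirs, adds two points at a time. The connectors of Section~\ref{sec:conn} are absorbers in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

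\subsection{Structure of the article}

Section~\ref{sec:ops} describes the operations that merge sheets, and Section~\ref{sec:ineq} proves the lower bounds. Section~\ref{sec:three} proves Theorem~\ref{thm:three}. Section~\ref{sec:conn} gives a criterion for tightness, from which Sections~\ref{sec:dense} and~\ref{sec:all} deduce Theorems~\ref{thm:dense} and~\ref{thm:all}.

\section{Operations on schemes}\label{sec:ops}

\noindent\textbf{Exchange.} Let $\pi$ permute some arcs from $x$ to $y$ and fix every other arc. Replace $\omega$ by $\pi\omega\pi^{-1}$. Every walk keeps its sequence of points, and in particular its length. On the arcs leaving $x$, the permutation $\omega\beta^{-1}$ becomes $\pi(\omega\beta^{-1})$. On the arcs entering $y$, the permutation $\beta^{-1}\omega$ becomes $(\beta^{-1}\omega)\pi^{-1}$. The sheets at other points do not change. Each sheet at $y$ after the exchange either is an old sheet or contains an arc moved by $\pi$.

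\medskip
\noindent\textbf{Connected sum.} Take $\pi$ to be the transposition of two parallel arcs. If they belong to different sheets at $x$, these sheets are merged. The same holds at $y$. We speak of a connected sum when merging occurs at both ends.

\medskip
\noindent\textbf{Triple sum.} Take $\pi$ to be a $3$-cycle on three arcs from $x$ to $y$ that belong to three different sheets at $x$. Either choice of $3$-cycle merges these three sheets. If $y$ has only one sheet, then one of the two choices leaves it with one sheet. Indeed, for three elements of a cyclic permutation, multiplication by one of the two $3$-cycles on them gives a cyclic permutation again. We always make this choice.

\medskip
\noindent\textbf{Closing up.} The last operation removes one surplus sheet, and also supplies the non-orientable embeddings.

\begin{lem}\label{lem:close}
Let $H$ be a $k$-graph in which every two points lie in a common block. Consider a scheme with at most two sheets at a point $x$ and one sheet at every other point. Suppose there are distinct parallel arcs $e,e'$ from $x$ to a point $y$ such that $e'$ lies in a digon. If $x$ has two sheets, suppose also that $e$ and $e'$ belong to different ones. Then $g(H)\le\lceil c/2\rceil$ and $\gt(H)\le c$, where $c$ is given by \eqref{eq:c}.
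\end{lem}

\begin{proof}
If $x$ has two sheets, choose an arc entering $x$ in each and swap their images under $\omega$. This merges the two sheets and changes $F$ by one. In either case we obtain an orientable embedding of Euler genus at most $c+1$, so $g(H)\le\lceil c/2\rceil$.

Now return to the given scheme, and let $f$ be the other arc of the digon containing $e'$. It runs from $y$ to $x$ and belongs to the same sheet at $x$ as $e'$. Cut the surface along $e$ and $f$. Glue the black side of each to the white side of the other, matching the labels.

When we go round a sheet, we cross outgoing arcs from white to black and incoming arcs from black to white. At $x$, and also at $y$, one of $e,f$ is outgoing and the other is incoming. If they belong to the same sheet, the regluing therefore reverses a segment of that sheet and keeps it in one piece. If they belong to different sheets, it merges them. So every point now has one sheet.

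The cut surface is connected. To see this, note that the black polygons containing a point $w\notin\{x,y\}$ are still linked around $w$. Any two such points share a block, and every block contains such a point. Also, every white polygon has a side other than $e$ and $f$. Thus the cut surface has only two orientations, and since $e$ and $f$ have opposite directions, neither extends across the new gluings. We have embedded $L(H)$ in a non-orientable surface of Euler genus $c$.
\end{proof}

\section{Structural inequalities}\label{sec:ineq}

Let $L(H)$ be connected. Its least Euler genus is attained by a cellular embedding \cite{MT}. If this embedding has $F$ faces, Euler's formula gives
\[
\tag{$\spadesuit$} \min\{2g(H),\gt(H)\}\ge 2-n+(k-1)B-F .
\]
Call an angle of a face at a block vertex a \emph{corner}. There are $kB$ corners, and each lies between two distinct points. Hence every face has at least two corners, and
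\[
\tag{$\heartsuit$} F\le\lfloor kB/2\rfloor .
\]
Together, $(\spadesuit)$ and $(\heartsuit)$ give the lower bounds in the definition of tightness.

Now let $H=K_n^3$ with $n$ odd. Each block has exactly one corner for each of its three pairs, so each pair of points has $n-2$ corners. This number is odd. A face with exactly two corners uses the same pair twice. Hence each pair has a corner in a \emph{long} face, that is, one with at least three corners. If the long faces have $t$ corners in total, then $t\ge\binom n2$ and $F\le(3B-t)/2+t/3$. Since $3B-\binom n2$ is even,
\[
\tag{$\diamondsuit$} F\le\frac12\left(3B-\binom n2\right)+\left\lfloor\frac13\binom n2\right\rfloor .
\]
With this value of $F$, the right side of $(\spadesuit)$ equals
\[
\left\lceil 2-n+\frac{n(n-1)^2}{12}\right\rceil=\left\lceil\frac{(n-3)(n^2+n-8)}{12}\right\rceil .
\]
This proves the lower bounds in Theorem~\ref{thm:three}.

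\section{Theorem \ref{thm:three}}\label{sec:three}

\subsection{Analysis}

When $3$ divides $\binom n2$, equality in $(\diamondsuit)$ holds exactly when the long faces form a Steiner triple system. In general, it is enough to decompose $K_n$ into $\lfloor\binom n2/3\rfloor$ cycles and to find a scheme whose walks are these cycles together with digons. We must then reduce its sheets until Lemma~\ref{lem:close} applies. We shall add one point to a scheme of even order.

\begin{lem}[\cite{JM}]\label{lem:even}
For even $m\ge4$, $K_m^3$ has a scheme with one sheet at each point in which all walks are digons.
\end{lem}

\begin{proof}
For $m=4$ take the tetrahedron. Suppose we have such a scheme on $m$ points; it has arcs in both directions on every pair. Let $a,b$ be new points and let $M$ be a perfect matching of the old ones. The graph $K_m-M$ has an Euler tour, of even length $m(m-2)/2$.

Form the bipyramid with poles $a,b$ whose equator is a cycle labelled by this tour. Its faces are the triples $axy$ and $bxy$ with $xy\notin M$. Take connected sums with the old scheme along alternate edges of the equator. Every point now has one sheet. The missing triples form the tetrahedra $abxy$ with $xy\in M$. Attach each by connected sums along $ax$ and $by$.
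\end{proof}

\subsection{Synthesis}

Let $n\ge5$ be odd. Call one point $\infty$, and let $X$ be the set of the others.

\medskip
\noindent\textbf{Step 1: the cycles.} If $n\equiv1,3\pmod 6$, take a Steiner triple system on the $n$ points and any $p\in X$. If $n\equiv5\pmod 6$, the graph $K_n$ decomposes into one $K_5$ and triangles. Both facts are classical \cite[Chapter 1]{LR}. In the second case, name the points of the $K_5$ as $\infty,p,u,v,w$, and split it into the triangles $\infty pv$ and $\infty uw$ and the $4$-cycle $puvw$.

In both cases we have $\lfloor\binom n2/3\rfloor$ cycles. The triangles through $\infty$ divide $X$ into pairs of \emph{mates}. Direct each cycle, in such a way that the triangle through $p$ and $\infty$ contains the arc $p\to\infty$.

\medskip
\noindent\textbf{Step 2: the faces.} Take the union of the following schemes.
\begin{itemize}
\item The scheme of Lemma~\ref{lem:even} on $X$. Its sheets, and any sheets later merged with them, are called \emph{principal}.
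\item For each triangle $\infty xy$, the block $\infty xy$ in the order of that triangle. Its three arcs form one walk.
\item For each cycle $C$ avoiding $\infty$, the \emph{pyramid} over $C$. It has a block with order $(\infty,x,y)$ for each arc $x\to y$ of $C$. Its walks are $C$ and one digon on $\infty x$ for each $x\in C$. It has one sheet at $\infty$ and one at each point of $C$.
\end{itemize}
Every triple occurs once, and the number of walks equals the right side of $(\diamondsuit)$. Exchanges will not alter this number.

For an arc of one of the last two kinds of piece with ends $x,y\in X$, to \emph{sum along $xy$} is to take its connected sum with a parallel arc of the first scheme. Do this for each triangle $\infty xy$. For each $x\in X$, such a triangle now provides an arc $a_x$ between $x$ and $\infty$ that belongs to the principal sheet at $x$. Let $\sigma(x)$ be its sheet at $\infty$. Two points have the same $\sigma$ exactly when they are mates.

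For a pyramid containing $x$, to \emph{sum along $\infty x$} is to take the connected sum of $a_x$ with the parallel arc of the pyramid.

\medskip
\noindent\textbf{Step 3: one sheet at $\infty$.} Call $x\in X$ \emph{reached} once $\sigma(x)$ has been merged with $\sigma(p)$. At the start, $p$ and its mate are reached. If the $4$-cycle is present, sum its pyramid along $\infty p$, $\infty u$ and $vw$. This absorbs all five sheets of the pyramid, and makes $u$ and $w$ reached.

Next treat, one at a time, the triangles $pyz$ that avoid $\infty$. Here $y$ and $z$ are not mates.
\begin{itemize}
\item If neither $y$ nor $z$ is reached, sum along $\infty p$, $\infty y$ and $\infty z$.
\item If exactly one is reached, sum along $\infty y$ and $\infty z$.
\item If both are reached, sum along $\infty p$ and $yz$.
\end{itemize}
Each of these sums joins different sheets at both ends. Afterwards $y$ and $z$ are reached. All sheets of the pyramid have been absorbed, except for its sheet at $p$ in the second case.

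Every point of $X$ lies on one of the cycles through $p$, so all points are now reached. Sum each remaining pyramid, over a triangle $xyz$, along $\infty x$ and $yz$. Every point other than $p$ now has one sheet.

\medskip
\noindent\textbf{Step 4: the sheets at $p$.} Each surplus sheet at $p$ contains an arc $p\to\infty$ that lies in a digon. The principal sheet contains the arc $a_p$, which also runs from $p$ to $\infty$. By triple sums, merge the surplus sheets into the principal sheet two at a time. The point $\infty$ keeps a single sheet.

If one surplus sheet remains, apply Lemma~\ref{lem:close} with $e=a_p$ and with $e'$ the arc $p\to\infty$ of that sheet. If none remains, choose any pair in $X$. It carries one arc $e$ in a long walk and at least one digon, and we let $e'$ be the arc of that digon parallel to $e$. In both cases Lemma~\ref{lem:close} gives upper bounds equal to the lower bounds of Section~\ref{sec:ineq}. This proves Theorem~\ref{thm:three}. \qed

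\section{Results on connectors}\label{sec:conn}

When $k\ge4$, two blocks can share a path with two edges. This gives very small sheets, which allow all the others to be merged. Number the points $1,\dots,n$. Put $z(x)=x+1$ for $x<n$, and $z(n)=n-1$.

\begin{defn}
Let $y\notin\{x,z(x)\}$. A \emph{connector of type $(x,y)$} is a sheet at $x$ with exactly four arcs, which form a digon on $\{x,y\}$ and a digon on $\{x,z(x)\}$.
\end{defn}

\begin{prop}\label{prop:conn}
Let $k\ge4$, and let $H$ be a $k$-graph in which every two points lie in a common block. Suppose that $H$ has a scheme with the following properties.
\begin{enumerate}
\item[(i)] All walks are digons, except for at most one of length $3$.
\item[(ii)] Whenever there is an arc from $x$ to a point $y\ne z(x)$, two connectors of type $(x,y)$ have been chosen.
\item[(iii)] No block contains arcs of two chosen connectors.
\end{enumerate}
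Then $H$ is tight.
\end{prop}

\begin{proof}
Below, ``connector'' means a chosen one. We treat the points $x=1,\dots,n$ in turn, using only exchanges. Before $x$ is treated, the following will hold.
\begin{enumerate}
\item[(a)] Every point smaller than $x$ has one sheet.
\item[(b)] The connectors at points $\ge x$, and their digons, are unchanged.
\item[(c)] Every other sheet at a point $\ge x$ contains an arc that belongs to none of these connectors.
\end{enumerate}
At the start only (c) needs proof. A sheet that is not a connector contains two consecutive arcs of some block. By (iii), the connector arcs in that block, if there are any, are two consecutive arcs meeting at a different point. The two pairs share at most one arc, so (c) holds.

To treat $x$, call an arc \emph{locked} if it belongs to a connector at a point greater than $x$. We shall exchange only unlocked arcs leaving $x$. This preserves (b) for the later points. It also preserves (c), since every new sheet at the head of the exchanged arcs contains one of them.

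The locked arcs form a union of walks. So if $e$ is an unlocked arc entering $x$, then $\omega(e)$ is an unlocked arc leaving $x$ in the same sheet. By (c), we can therefore select an unlocked outgoing arc in each sheet at $x$ that is not a connector. By (iii), the arcs of the connectors at $x$ are also unlocked.

Fix $y\ne z(x)$, and consider the sheets whose selected arc goes to $y$. Using triple sums on arcs from $x$ to $y$, merge them two at a time into the first connector of type $(x,y)$. If one is left over, merge it with the two sheets containing the two connectors. Once this has been done for every $y$, each sheet at $x$ contains an unlocked arc from $x$ to $z(x)$. Triple sums on these arcs leave at most two sheets at $x$. By our convention on triple sums, the points smaller than $x$ still have one sheet each.

If two sheets remain and $x<n$, merge them by transposing two unlocked arcs from $x$ to $x+1$. This affects only the sheets at $x$ and $x+1$. Now (a), (b) and (c) hold for the next point.

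At the end, every point other than $n$ has one sheet. If $n$ has two sheets, each contains an arc $n\to n-1$, and by (i) one of these two arcs lies in a digon. Suppose instead that $n$ has one sheet. No block consists only of arcs $x\to z(x)$, so by (ii) there are two parallel arcs somewhere, and again one of them lies in a digon. Thus Lemma~\ref{lem:close} applies in both cases. By (i) we have $F=\lfloor kB/2\rfloor$, so its bounds agree with $(\spadesuit)$ and $(\heartsuit)$.
\end{proof}

\section{Theorem \ref{thm:dense}}\label{sec:dense}

Fix $k\ge4$. A \emph{tile} is given by a $(k+1)$-set $W$ with four distinguished points $t_1,\dots,t_4$. Its blocks are the four sets $W\setminus\{t_i\}$. Let $R=W\setminus\{t_1,\dots,t_4\}$, so that $|R|=k-3\ge1$. Take the tetrahedron on $t_1,\dots,t_4$, and subdivide each of the edges $t_1t_2$ and $t_3t_4$ by a copy of $R$, in any order. The faces of this map are the blocks of the tile. Hence a tile has a scheme in which all walks are digons.

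We use the following case of a theorem of Glock, K\"uhn, Lo and Osthus \cite[Theorem 1.1]{GKLO}.

\begin{thm}[\cite{GKLO}]\label{thm:gklo}
For every $k$-graph $T$ with at least one block there is $\eta>0$ such that the following holds for large $n$. Let $G$ be a $k$-graph on $n$ points with all codegrees at least $(1-\eta)n$. Suppose that, for each $0\le i<k$, the degree of every $i$-set in $G$ is divisible by the greatest common divisor of the degrees of the $i$-sets in $T$. Then the blocks of $G$ can be partitioned into copies of $T$.
\end{thm}

In a tile, a set containing $r$ distinguished points has degree $4-r$. So the degrees $4$ and $3$ occur for $i=1$, the degrees $3$ and $2$ for $i=2$, and the degree $1$ for $3\le i<k$. The only divisibility condition is therefore that $4$ divides the number of blocks.

Let $\eta$ be the constant for the tile. Choose $\varepsilon<\min\{\eta/2,1/20\}$, and let $H$ be as in Theorem~\ref{thm:dense} with $n$ large. Implied constants in this section depend on $k$.

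\medskip
\noindent\textbf{Step 1: the connectors.} For each $x$ and each $y\notin\{x,z(x)\}$ we choose two tiles in $H$. In each, the subdivided edge from $t_1$ to $t_2$ must begin with $z(x),x,y$. This yields a connector of type $(x,y)$. There are fewer than $2n^2$ tiles in all.

In each tile three points are prescribed, and we choose the others one at a time. A new point $f$ must differ from the points already placed in the tile. For all distinct $u,v,w$ already placed, it must also satisfy these conditions:
\begin{itemize}
\item $\{u,f\}$ lies in fewer than $n^{5/4}$ earlier tiles;
\item $\{u,v,f\}$ lies in fewer than $n^{1/2}$ earlier tiles;
\item $\{u,v,w,f\}$ lies in no earlier tile;
\item every block of the tile completed by $f$ belongs to $H$.
\end{itemize}
A given pair is prescribed in $O(n)$ tiles, and a given triple in $O(1)$ tiles. So at all times each pair lies in $O(n^{5/4})$ tiles and each triple in $O(n^{1/2})$ tiles. The first three conditions therefore exclude $O(n^{3/4})$ choices of $f$. The last excludes at most $4\varepsilon n$. Hence $f$ can be chosen.

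Every block of a tile has at least four points, one of which is not prescribed. So all the blocks lie in $H$ and are distinct. Removing them lowers each codegree by $O(n^{1/2})$.

\medskip
\noindent\textbf{Step 2: the number of blocks.} We define a piece with three blocks. If $k$ is even, take the plane graph formed by three paths of length $k/2$ with common ends. Its three faces are $k$-gons. If $k$ is odd, join an interior vertex of a triangle to the three corners by paths of length $(k-1)/2$. The three inner faces are $k$-gons. Thicken the inner edges to digons, and let the outer triangle be a walk.

Choose $r\in\{0,1,2,3\}$ with $3r\equiv B\pmod 4$. Place $r$ copies of the piece among the unused blocks, labelling their vertices greedily by distinct points. We make one exception to distinctness. If $k$ is odd and $r\ge2$, two of the copies share their outer triangle, with opposite directions, and we regroup these six arcs into three digons. At most one walk of length $3$ is left.

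\medskip
\noindent\textbf{Step 3: the remaining blocks.} Their number is divisible by $4$, and their codegrees are at least $(1-\eta)n$. By Theorem~\ref{thm:gklo} they can be partitioned into tiles. The union of all our schemes satisfies the hypotheses of Proposition~\ref{prop:conn}, so $H$ is tight. \qed

\section{Theorem \ref{thm:all}}\label{sec:all}

Theorem~\ref{thm:dense} covers $4\le k\le12$. So let $k\ge13$ and $j=n-k\ge2$. All constants in this section are absolute, and $n$ is large.

Put $Z=\{1,\dots,j+13\}$. Let $\Gamma$ be the set of pairs of points that meet $Z$ or whose points differ by at most $j+13$. Then $|\Gamma|\le2n(j+13)$. Every arc that we use will lie on a pair of $\Gamma$.

Given cyclic orders on the blocks, the \emph{imbalance} $\varphi(x,y)$ is the number of arcs $x\to y$ minus the number of arcs $y\to x$. It is an integer circulation. We shall make it zero or a single directed triangle, and then install the connectors.

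\medskip
\noindent\textbf{Step 1: couples.} Call the sets $\{2i-1,2i\}$ with $2i\le n$ \emph{classes}. A block \emph{splits} a class if it contains exactly one of its points. Couple each block that splits some class with the block obtained by switching the two points of its first split class.

If there are blocks that split no class, they correspond to the sets of $\lfloor k/2\rfloor$ classes. These sets can be listed so that consecutive ones differ by the replacement of one class \cite{TL}. Couple them two by two along the list. At most one block stays single.

For a couple $\{Q,Q'\}$ put $S=Q\cap Q'$. Each of $Q\setminus S$ and $Q'\setminus S$ is a point or a class. Since $S$ omits at most $j+2$ points, $|S\cap Z|\ge11$. We shall choose two \emph{ends} $s,s'\in S\cap Z$. The other points of $S$ form the \emph{interior} of the couple.

\begin{lem}\label{lem:hosts}
The ends can be chosen so that every set $U$ of at most five points lies in the interior of more than $17|\Gamma|$ couples.
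\end{lem}

\begin{proof}
Let $U^*$ be the union of $U$ with the classes that meet it, so $|U^*|\le10$. At least $N=\binom{n-10}{j}$ blocks contain $U^*$. Join two of these blocks if they share $k-1$ points. This graph is regular of positive degree, and the blocks that split no class form an independent set in it. So at least half of the blocks containing $U^*$ split a class, and their partners also contain $U^*$. Thus $U\subset S$ for at least $N/4$ couples.

Choose the ends of each couple uniformly and independently from $S\cap Z$. They avoid $U$ with probability at least $\frac{6\cdot5}{11\cdot10}=\frac3{11}$. Since $2\le j\le n-13$, we have $N\ge\binom{n-10}2$. By Chernoff's bound and a union bound, with positive probability every $U$ lies in at least $N/20$ interiors.

If $j=2$, then $N$ has order $n^2$ and $|\Gamma|=O(n)$. If $j\ge3$, then $N\ge\binom{n-10}3$ and $|\Gamma|\le n^2$. In both cases $N/20>17|\Gamma|$.
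\end{proof}

Order a couple as follows. Its \emph{spine} is the path that starts at $s$, passes through the interior in increasing order, and stops at $s'$. The block $Q$ follows the spine and returns to $s$ through $Q\setminus S$. The block $Q'$ follows the spine backwards and returns to $s'$ through $Q'\setminus S$. The spine arcs cancel, so the couple contributes at most six arcs to $\varphi$. Reordering the interior in the same way in both blocks does not change this contribution. Give the single block, if there is one, the increasing cyclic order. All arcs lie on pairs of $\Gamma$.

\medskip
\noindent\textbf{Step 2: a bounded imbalance.} Reversing both blocks of a couple negates its contribution. The Beck--Fiala theorem \cite{BF} says that vectors of $\ell^1$-norm at most $t$ can be given signs so that their sum has $\ell^\infty$-norm at most $2t$. We may therefore reverse some couples so that $|\varphi|\le13$ everywhere, counting the single block. In a reversed couple we swap the names $s$ and $s'$.

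Write $(1\,x\,y)$ for the unit circulation $1\to x\to y\to1$. Then
\[
\varphi=\sum_{1<x<y}\varphi(x,y)\,(1\,x\,y),
\]
because the difference of the two sides is a circulation supported on a star. So $\varphi$ is a sum of at most $13|\Gamma|$ directed triangles $(1\,x\,y)$ with $xy\in\Gamma$.

\medskip
\noindent\textbf{Step 3: cancelling triangles.} Let $1,x,y,p,q$ be distinct, with $xy,pq\in\Gamma$. Take a couple not yet modified whose interior contains these five points, and let $t\in Z$ be a further point of its interior. Let $Q$ follow the first of the two paths below, and let $Q'$ follow the second backwards:
\[
s,\,y,\,1,\,x,\,t,\,p,\,q,\,\dots,\,s',\qquad\qquad
s,\,y,\,x,\,t,\,p,\,1,\,q,\,\dots,\,s'.
\]
The dots stand for the rest of the interior in increasing order. This list starts with a point of $Z$, and consecutive points in it differ by at most $j+11$. So all arcs still lie on pairs of $\Gamma$. The change adds exactly $(1\,x\,y)+(1\,p\,q)$ to $\varphi$.

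Now let $T$ and $T'$ be two of the triangles from Step 2. Choose $p,q\in Z$ outside both, and put $T_0=(1\,p\,q)$. Use one couple to add $-T+T_0$ and another to add $-T'-T_0$. Repeating this leaves $\varphi$ equal to zero or to one directed triangle. At most $13|\Gamma|$ couples are used, and Lemma~\ref{lem:hosts} supplies them.

\medskip
\noindent\textbf{Step 4: the connectors.} For each ordered pair $(x,y)$ with $xy\in\Gamma$ and $y\ne z(x)$, take two couples not yet modified whose interiors contain $z(x)$, $x$ and $y$. At most $4|\Gamma|$ couples are needed, so Lemma~\ref{lem:hosts} again supplies them. Give each the spine
\[
s,\,z(x),\,x,\,y,\,\dots,\,s',
\]
with the rest of the interior in increasing order. The imbalance does not change, and all arcs lie on pairs of $\Gamma$ as before. In each of these couples, group the four arcs at $x$ into two digons. They form a connector of type $(x,y)$, and no block is involved in two connectors.

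The remaining arcs have imbalance zero or one directed triangle. They can therefore be grouped into digons and at most one walk of length $3$. The resulting scheme satisfies the hypotheses of Proposition~\ref{prop:conn}, so $K_n^k$ is tight. \qed

\end{document}
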